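\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Instance-Optimal Parallel Equivalence Class Sorting:
Algorithms and Lower Bounds for All Class Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of grouping $n$ elements into their $k$ equivalence
classes by parallel rounds of pairwise equality tests. Devanny, Goodrich, and
Jetviroj showed that $n$ processors can do this in $O(k+\log\log n)$ rounds.
We determine the optimal number of rounds, up to an absolute constant factor,
for every list of class sizes and every number of processors. We do so for
concurrent and exclusive reads, and for deterministic and randomized
algorithms. In each case one algorithm, told nothing about the classes,
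matches every correct algorithm that is tuned to their sizes. We also derive
tight round bounds for inputs drawn from several standard distributions.
\end{abstract}

\section{Introduction}

An instance of \emph{equivalence class sorting} (ECS) is a set, $S$, of
$n\ge2$ elements divided into $k$ hidden classes. A comparison of two elements
returns ``equal'' if they share a class and ``unequal'' otherwise, and the goal
is to output the classes. One can picture agents who recognize members of their
own group only through a secret handshake. Devanny, Goodrich, and
Jetviroj~\cite{DGJ} give further applications, to fault diagnosis and graph
mining, and distinguish two parallel versions of the problem:
\begin{itemize}
\item \emph{Exclusive-Read (ER)}. The pairs compared in a round must be disjoint.
\item \emph{Concurrent-Read (CR)}. The pairs compared in a round may overlap.
\end{itemize}
Like them, we use Valiant's model~\cite{Valiant}: with $p$ processors, a round
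consists of at most $p$ comparisons, and all other computation is free.

The main theorem of~\cite{DGJ} solves the CR version in $O(k+\log\log n)$
rounds when $p=n$. The number of classes can be a poor guide to difficulty,
however. If the $i$th largest class has about $n/i^3$ elements, then $k$ is
about $n^{1/3}$, yet we will see that the right number of rounds is
$\Theta(\log\log n)$.

We therefore fix the whole \emph{profile} of the input, that is, the list
$n_1\ge\dots\ge n_k\ge1$ of its class sizes. All algorithms must be correct on
every partition of $S$, but an algorithm may be designed to be fast on just one
profile. An algorithm is \emph{instance-optimal} if, on every profile, its
worst-case cost is within an absolute constant factor of that of every other
algorithm of the same kind (deterministic or randomized). This is the
order-oblivious notion of Afshani {\it et al.}~\cite{ABC}.

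\subsection{Related Prior Work}

Besides their CR bound, Devanny {\it et al.}~\cite{DGJ} obtain $O(k\log n)$ ER
rounds, and $O(1)$ ER rounds when every class has linear size. They ask whether
$O(k)$ ER rounds always suffice. In the CR version, $k$ rounds do suffice for
$p=n$, since each round can extract one class~\cite{RS}.

The closest later work trades rounds against the total number of comparisons.
For known $k$, Black, Mazumdar, and Saha~\cite{BMS} give a deterministic
$r$-round algorithm with $O(nk(n/k)^{1/(2^r-1)})$ comparisons, and a lower
bound within a factor $O(r)$ of this when $k\ge r+2$. Chakrabarty, Dudeja, and
Saulpic~\cite{CDS} give randomized algorithms with $O(nk\log n)$ comparisons in
three rounds for known $k$, and $O(nk\log^2n)$ comparisons in four rounds for
unknown $k$. They also treat deterministic algorithms for unknown $k$. These
guarantees depend only on $n$ and $k$, and none yields $o(k)$ rounds on $n$
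processors.

Bounds that use the whole profile are known for sequential algorithms. The
round-robin method of Jayapaul {\it et al.}~\cite{JMRS} makes at most
$2\min\{n_i,n_j\}$ comparisons between classes $i$ and $j$, and the same
authors find an element of multiplicity at least $s$ with $O(n^2/s)$
comparisons. Lutz {\it et al.}~\cite{LPSS} analyze sequential methods on random
partitions.

\subsection{Our Results}

For a profile and a real $x\ge0$, let
\[
M(x)=\sum_{i:\ n_ix<1}n_i,\qquad T(x)=\sum_{i>x}n_i,\qquad
W=\sum_{i,j}\min\{n_i,n_j\}=\sum_i(2i-1)n_i .
\]
Thus $M$ counts the elements in classes smaller than $1/x$, and $T$ counts those
outside the $\lfloor x\rfloor$ largest classes. Both are \emph{staircases}:
nonincreasing functions on $[0,\infty)$ that take finitely many values, start
positive, and are eventually zero. For a staircase $F$, set
\[
x_0=0,\qquad x_{t+1}=x_t+1/F(x_t),
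\]
and let $\tau(F)$ be the first $t$ with $F(x_t)=0$. In other words, we cover the
region under $F$ from left to right by rectangles of area one, and $\tau(F)$
counts the rectangles.

We prove the following for every profile and every $p\ge1$.
\begin{enumerate}
\item The deterministic complexity of the CR version is $\Theta(\tau(M^2/p))$
rounds (Theorems~\ref{thm:det} and~\ref{thm:detlb}).
\item The randomized complexity of the CR version is $\Theta(\tau(T/p))$
expected rounds (Theorems~\ref{thm:rand} and~\ref{thm:randlb}).
\item The complexity of the ER version is $\Theta(k+W/p)$ rounds, with or
without randomization. The optimal total of $\Theta(W)$ comparisons is achieved
at the same time (Theorems~\ref{thm:det} and~\ref{thm:work}).
\end{enumerate}
Our algorithms never err and know neither $k$ nor the profile, so they are
instance-optimal. The randomized lower bounds allow error probability $1/3$.
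As applications, we find the deterministic CR complexity in terms of $n$, $k$,
and $p$ (Theorem~\ref{thm:worst}), and the optimal number of rounds for the
geometric, Poisson, and zeta distributions (Theorem~\ref{thm:dist}).

For $p=n$, all three bounds are $O(k)$; the third is then the ER bound asked for
in~\cite{DGJ}. The CR bounds can be far smaller. If $n_i=\Theta(n/i^3)$, a step
for $M^2/n$ increases $nx$ by about $(nx)^{4/3}$, which gives the
$\Theta(\log\log n)$ rounds mentioned above. If $n_i=\Theta(n/2^i)$, such a step
roughly squares $nx$, while a step for $T/n$ takes $x$ to about $2^x$. That
profile takes $\Theta(\log\log n)$ rounds deterministically and
$\Theta(\log^*n)$ rounds with randomization.

There are two main ingredients. One is a deterministic way to find all large
classes with four batches of comparisons and no logarithmic overhead. The other
is an exchange argument, which turns a shortage of rounds into wasted
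comparisons without changing the profile.

\section{Parallel Algorithms}

To handle both versions together, we let each element take part in at most $c$
comparisons per round. The ER version has $c=1$ and the CR version has
$c=\infty$.

All integrals are over $[0,\infty)$. Class $i$ contributes $n_i$ to $M$ on
$[0,1/n_i)$ and to $T$ on $[0,i)$, so
\begin{equation}\label{eq:int}
\int M=k,\qquad \int M^2=W,\qquad \frac W2\le\int T=\sum_i i\,n_i\le W.
\end{equation}
Also $k^2\le W\le nk$. We need a few properties of $\tau$.

\begin{lemma}\label{lem:tau}
Let $F$ be a staircase.
\begin{enumerate}
\item[(a)] If $y_0,\dots,y_r\ge0$ satisfy $F(y_t)>0$ for $t\le r$ and
$y_{t+1}\ge y_t+1/F(y_t)$ for $t<r$, then $r<\tau(F)$.
\item[(b)] $\tau(\lambda F)\le\lambda\tau(F)$ for every integer $\lambda\ge1$.
\item[(c)] If $F$ takes $v$ positive values, then $\int F\le\tau(F)\le v+\int F$.
\item[(d)] For every $B>1$, there are $J\ge\tau(F)-B\int F$ points
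$z_1<\dots<z_J$ at which $F$ is positive and such that, for $j<J$,
\[
F(z_{j+1})<F(z_j)/B\qquad\text{and}\qquad z_{j+1}\ge1/F(z_j).
\]
\item[(e)] If $y_{j+1}\ge2y_j\ge0$ for all $j$, then $\sum_jy_jF(y_j)\le2\int F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto x+1/F(x)$ is increasing, so in (a) we have $y_t\ge x_t$ by
induction, and $F(x_r)>0$. For (b), apply (a) to every $\lambda$th term of the
sequence that defines $\tau(\lambda F)$.

The area under $F$ on $[x_t,x_{t+1}]$ lies between $F(x_{t+1})/F(x_t)$ and $1$.
This ratio equals $1$ in all but at most $v$ steps, which gives (c). It is at
least $1/B$ in at most $B\int F$ steps, and the starting points of the other
steps satisfy (d).

For (e), the intervals $(y_j/2,y_j]$ are disjoint, and $F\ge F(y_j)$ on the
$j$th one.
\end{proof}

A \emph{batch} is a set of comparisons chosen all at once. Its \emph{degree} is
the largest number of them that involve one element. A batch of degree $\Delta$
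on $m$ elements can be performed in
\begin{equation}\label{eq:batch}
O(1+\Delta/c+m\Delta/p)
\end{equation}
rounds: color it greedily with at most $2\Delta$ matchings, bundle these $c$ at
a time, and cut each bundle into rounds of at most $p$ comparisons.

\subsection{Finding the Large Classes}

Given a set $A$ of $m$ elements and a real $s>0$, we want all classes of $A$ of
size at least $s$. Comparing along the edges of an expander is a familiar way
to find large classes~\cite{BHK,DGJ}, but a random graph on the elements needs a
logarithmic factor more than the degree $O(m/s)$ that we can afford. We instead
sort small blocks, as in~\cite{DGJ,BMS}, and then place expanders on the
\emph{blocks}, one for each scale. The graphs are of a standard kind
(see~\cite{Pippenger}).

\begin{lemma}\label{lem:exp}
For integers $b\ge1$ and $j\ge0$, there is a graph $X_j$ on $b$ vertices, of
maximum degree $O(4^j)$, in which every nonempty induced subgraph has a
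component containing all but at most $3b/3^j$ of its vertices.
\end{lemma}
\begin{proof}
Let $\alpha=b/3^j$ and $a=\lfloor\alpha\rfloor+1$. We first arrange that an edge
joins any two disjoint sets of $a$ vertices; this is vacuous if $2a>b$.
Otherwise, join each vertex to its images under
$d=\lceil3^{j+1}\ln(e3^j)\rceil$ independent random permutations, discarding
loops. The degree is at most $2d=O(4^j)$. One permutation maps a given $a$-set
entirely outside another with probability at most $(1-a/b)^a$. So the failure
probability is at most
\[
(eb/a)^{2a}e^{-da^2/b}\le\exp\bigl(a(2\ln(e3^j)-d/3^j)\bigr)<1.
\]

Now take an induced subgraph with more than $3\alpha$ vertices. If all its
components had size at most $\alpha$, some union of them would have size in
$(\alpha,2\alpha]$ and no edge to the remaining vertices, of which there are
more than $\alpha$. Hence some component has more than $\alpha$ vertices, and at
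most $\alpha$ vertices lie outside it.
\end{proof}

If $s>m$, there is nothing to find, and if $s<100$, we compare all pairs.
Otherwise we use the procedure below. A \emph{cluster} is a connected component
of the ``equal'' answers that it has received so far. We compare two clusters
by comparing a member of each, and every cluster uses its members in rotation.
\begin{enumerate}
\item Split $A$ into $b=\lfloor s/100\rfloor$ blocks of size at most
$g=\lceil m/b\rceil$, and compare all pairs within each block. Call the
resulting clusters \emph{pieces}. A piece has \emph{level} $j$ if its size is in
$[2^j,2^{j+1})$.
\item For every $j$, compare every two level-$j$ pieces whose blocks are
adjacent in $X_j$.
\item Compare every two clusters of size at least $\sqrt s$.
\item Compare each cluster of size at least $s/3$ with every element outside it.
Of the classes so found, report those of size at least $s$.
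\end{enumerate}

\begin{lemma}\label{lem:large}
The classes of size at least $s$ are found with at most four batches, each of
degree $O(m/s)$.
\end{lemma}
\begin{proof}
We may assume $100\le s\le m$. Step~1 has degree less than $g=O(m/s)$. A block
has at most $g/2^j$ pieces of level $j$. So in Step~2 such a piece makes
$O(4^jg/2^j)$ comparisons, which is $O(g)$ per member. In Step~3, a cluster
shares at most $m/\sqrt s$ comparisons among at least $\sqrt s$ members. In
Step~4, an element is tested against at most $3m/s$ clusters and represents its
own cluster at most $\lceil3m/s\rceil$ times.

Let $C$ be a class with $|C|\ge s$. It has at most one piece in each block. For
each level $j$ at which it has a piece, apply Lemma~\ref{lem:exp} to the blocks
holding its level-$j$ pieces. After Step~2, all but $3b/3^j$ of these pieces lie
in one cluster, $K_j$. The exceptional pieces have total size at most
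\[
\sum_{j\ge0}\frac{3b}{3^j}\,2^{j+1}=18b\le0.18s.
\]
If $|K_j|<\sqrt s$, then $2^j<\sqrt s$. So such clusters $K_j$ have total size
at most $\sqrt s\,(1+\log_2\sqrt s)\le0.44s$, as $s\ge100$. At least $0.38s$
elements of $C$ therefore lie in clusters of size at least $\sqrt s$. Step~3
unites them, and Step~4 finds all of $C$.
\end{proof}

\subsection{A Deterministic Algorithm Based on Class Sizes}

Let $f(m)=\max\{m^2/p,\ m/c\}$ and $F_c(x)=f(M(x))$. Start with $A=S$ and $y=0$,
and repeat the following phase until $A$ is empty.
\begin{enumerate}
\item Let $y'=y+\max\{y,\ 1/f(|A|)\}$.
\item Use Lemma~\ref{lem:large} to find the classes in $A$ of size at least
$1/y'$. Output them, remove them from $A$, and set $y=y'$.
\end{enumerate}

\begin{theorem}\label{thm:det}
The ECS problem can be solved deterministically in $O(\tau(F_c))$ rounds, with
no knowledge of the profile. This is $O(\tau(M^2/p))$ in the CR version. In the
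ER version it is $O(k+W/p)$, and only $O(W)$ comparisons are made.
\end{theorem}
\begin{proof}
Each phase starts with $m=|A|=M(y)>0$. By Lemma~\ref{lem:tau}(a), there are at
most $\tau(F_c)$ phases. The batches of a phase have degree $O(my')$, so
by~\eqref{eq:batch} they take $O(1+y'F_c(y))=O(1+yF_c(y))$ rounds. Since $y$ at
least doubles in each phase, parts (e) and (c) of Lemma~\ref{lem:tau} bound the
total by $O(\tau(F_c))$.

For $c=1$, part (c) and~\eqref{eq:int} give $\tau(F_1)\le2k+W/p$. A phase makes
$O(m^2y')$ comparisons. By (e), the phases with $y'=2y$ make
$O(\int M^2)=O(W)$ in all. Any other phase has $y<1/f(m)\le y'\le2/m$, so it
makes $O(m)$ comparisons, and each value of $m$ occurs in at most one such
phase. The distinct values of $M$ sum to at most $\sum_ii\,n_i\le W$.
\end{proof}

\subsection{A Randomized Algorithm Based on Class Ranks}

This subsection concerns the CR version. With $O(d)$ comparisons per element,
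Lemma~\ref{lem:large} removes the classes of size at least $m/d$. Randomization
does nearly as well as removing the $d$ largest classes, however small they
are. The basic step, sorting a sample of about $\sqrt{md}$ elements and using it
to classify the rest, is that of Chakrabarty {\it et al.}~\cite{CDS}.

Let $A$ be a union of classes, of initial size $m$, and let $d\ge1$ be an
integer. The procedure $\mathrm{Peel}(A,d)$ puts $A$ in a uniformly random
order, sets $z=\lceil2\sqrt{md}\,\rceil$, and repeats the following pass.
\begin{enumerate}
\item Take the first $z$ elements of $A$ as a sample (all of $A$, if it is
smaller), and compare all pairs in the sample.
\item Take the first $2d$ classes to appear in the sample (all of them, if there
are fewer). Compare a member of each with the rest of $A$, output these classes,
and remove them from $A$.
\item Stop if this pass removed $2d$ classes or if $A$ is empty.
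\end{enumerate}

\begin{lemma}\label{lem:peel}
In expectation, $\mathrm{Peel}(A,d)$ takes $O(1+md/p)$ rounds and leaves at most
$2T(d)$ elements.
\end{lemma}
\begin{proof}
A pass consists of two batches of $O(md)$ comparisons. Given the earlier
samples, the current set $A$ is in uniformly random order. If $|A|\le z$, the
pass is the last. Otherwise, let $Y$ be the number of elements surviving the
pass if the sample meets fewer than $2d$ classes, and let $Y=0$ if not. Then
$\E Y/(|A|-z)$ is the probability that the sample meets fewer than $2d$ classes
and element $z+1$ is in none of them.

We bound this as in the Good--Turing estimate~\cite{Good}. Condition on the set
of the first $z+1$ elements. The event requires that this set meet at most $2d$
classes and that its last element be the only one of its class in the set. So
its probability is at most $2d/(z+1)$, and $\E Y\le z/2$. With probability at
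least $1/2$ we have $Y\le z$, and then this pass or the next is the last. The
expected number of passes is thus $O(1)$.

Classes are removed in order of first appearance. If a class $i\le d$ survives,
then $2d$ classes appear before it, so at least $d$ elements from classes of
index greater than $d$ precede all its members. The expected number of such
elements is at most $T(d)/(n_i+1)$. By Markov's inequality, class $i$ contributes
at most $T(d)/d$ to the expected number of survivors. The classes of index
greater than $d$ contribute at most $T(d)$ together.
\end{proof}

The full algorithm starts with $A=S$ and $d=0$. While $A$ is nonempty, it
increases $d$ by $\max\{d,\lceil p/|A|\rceil\}$ and calls $\mathrm{Peel}(A,d)$.

\begin{theorem}\label{thm:rand}
The CR version of the ECS problem can be solved without error in $O(\tau(T/p))$
expected rounds, with no knowledge of the profile.
\end{theorem}
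\begin{proof}
Suppose there are $N$ calls, and call $j$ uses $d_j$ and leaves $m_j$ elements.
Put $d_0=0$ and $m_0=n$. Since $m_{j-1}d_j\le2m_{j-1}d_{j-1}+p+m_{j-1}$,
Lemma~\ref{lem:peel} bounds the expected number of rounds by
\[
O\Bigl(\E N+\frac np+\frac1p\,\E\sum_{j=1}^Nm_jd_j\Bigr).
\]
Given the history before call $j$, the expectation of $m_jd_j$ is at most
$2d_jT(d_j)$. As $d_{j+1}\ge2d_j$ and $n\le\int T$, parts (e) and (c) of
Lemma~\ref{lem:tau} show that the last two terms are $O(\tau(T/p))$.

Say that call $j$ is \emph{lucky} if $m_j\le4T(d_j)$. Whatever the history, this
has probability at least $1/2$. If a lucky call is not the last call, then
$T(d_j)>0$ and $d_{j+1}\ge d_j+p/(4T(d_j))$. By parts (a) and (b), at most
$4\tau(T/p)+1$ calls are lucky. Hence $\E N\le8\tau(T/p)+2$.
\end{proof}

\section{Lower Bounds}

Fix a profile, and an algorithm that errs with probability at most $1/3$ on
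every input. By taking the most frequent output of a constant number of runs,
we may assume that it errs with probability at most $10^{-3}$.

We run the algorithm on a uniformly random labeling
$\sigma\colon S\to\{1,\dots,k\}$ in which label $i$ occurs $n_i$ times. Let $R$
be the number of rounds, and let $\deg(u)$ be the number of comparisons
involving $u$. Comparisons within a round are listed in a fixed order. For the
analysis, choose a uniformly random member $u_i$ of each class $i$,
independently. Throughout, $\eps=10^{-6}$.

\subsection{The Total Number of Comparisons}

Call an element \emph{$h$-early} if one of its first $\lfloor h\rfloor$
comparisons returns ``equal.''

\begin{lemma}\label{lem:early}
If $q\le k$ and $i$ is uniform in $\{1,\dots,q\}$, then $u_i$ is $h$-early with
probability at most $4\sqrt{h/q}$.
\end{lemma}
\begin{proof}
Condition on the coins, the set $U=\{u_1,\dots,u_q\}$, and the labels outside
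$U$. The labels on $U$ then form a uniformly random bijection onto
$\{1,\dots,q\}$. Let $Z$ be the set of $h$-early elements of $U$.

The bijection is determined by $Z$, the labels on $U\setminus Z$, and, for each
$u\in Z$, the position of the first ``equal'' among the comparisons of $u$. To
see this, simulate the algorithm. Comparisons within $U$ return ``unequal.'' An
element of $Z$ receives ``unequal'' until its recorded position, where we learn
its label from its partner. Every other answer follows from known labels. Hence
\[
\Pr[|Z|=a]\le\frac1{q!}\binom qa\frac{q!}{a!}\,h^a\le\frac{(qh)^a}{(a!)^2},
\]
and
\[
\E\,e^{|Z|}\le\Bigl(\sum_{a\ge0}\frac{(eqh)^{a/2}}{a!}\Bigr)^2=e^{2\sqrt{eqh}}.
\]
Jensen's inequality gives $\E|Z|\le4\sqrt{qh}$.
\end{proof}

\begin{lemma}\label{lem:deg}
If $q\le k$ and $i$ is uniform in $\{1,\dots,q\}$, then
$\Pr[\deg(u_i)>\eps q]\ge0.99$.
\end{lemma}
\begin{proof}
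Fix an input and an element $u$. Suppose first that $u$ is not alone in its
class. A run in which $u$ never receives ``equal'' is unchanged if we move $u$
to a class of its own, so it errs on one of the two inputs. Such runs have
probability at most $0.002$.

Suppose instead that $u$ is alone, so $k\ge2$. Moving $u$ into another class
shows in the same way that $u$ is never compared with that class with
probability at most $0.002$. By Markov's inequality, $u$ misses at least half of
the other classes with probability at most $0.004$. Otherwise
$\deg(u)>(k-1)/2\ge\eps q$.

Outside these exceptions, $\deg(u_i)\le\eps q$ forces $u_i$ to be
$\eps q$-early, which has probability at most $0.004$ by Lemma~\ref{lem:early}.
\end{proof}

Let $D_q=\sum_{i\le q}\E\deg(u_i)$ and $w_q=n_q-n_{q+1}\ge0$, where
$n_{k+1}=0$. Summation by parts gives
\begin{equation}\label{eq:abel}
2p\,\E R\ \ge\ 2\,\E[\text{number of comparisons}]
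=\sum_in_i\,\E\deg(u_i)=\sum_qw_qD_q.
\end{equation}

\begin{theorem}\label{thm:work}
On a random input with any given profile, every algorithm with error at most
$1/3$ makes $\Omega(W)$ comparisons and takes $\Omega(1+W/p+k/c)$ rounds in
expectation.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:deg} gives $\E R\ge0.99$ and $D_q=\Omega(q^2)$. Now
use~\eqref{eq:abel} with $\sum_qw_qq^2=W$, and note that $D_k\le kc\,\E R$.
\end{proof}

This settles the ER version. For the CR version, we must also account for the
points supplied by Lemma~\ref{lem:tau}(d).

\subsection{Deterministic Algorithms}

Like the adversaries of Valiant~\cite{Valiant} and Black
{\it et al.}~\cite{BMS}, ours retreats in each round to a set that spans few
comparisons. To produce the prescribed class sizes exactly, it uses a packing
theorem.

\begin{theorem}[Sauer and Spencer~\cite{SS}]\label{thm:pack}
Two graphs on $N$ vertices, with maximum degrees $\Delta_1$ and $\Delta_2$
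satisfying $2\Delta_1\Delta_2<N$, can be placed on the same $N$ vertices without
sharing an edge.
\end{theorem}

Apply Lemma~\ref{lem:tau}(d) to $F_c/64$ with $B=64$, obtaining
$z_1,\dots,z_J$. Put $m_j=M(z_j)$ and $f_j=f(m_j)$, and call the classes counted
by $m_j$ \emph{$j$-small}. For $j<J$, we have $f_{j+1}<f_j/64$, and so
$m_{j+1}<m_j/8$, because $f(m/8)\ge f(m)/64$. Also $z_{j+1}\ge64/f_j$, so
\begin{equation}\label{eq:small}
\text{every $(j+1)$-small class has size less than $f_j/64$.}
\end{equation}

\begin{lemma}\label{lem:adv}
Every deterministic algorithm takes at least $J-1$ rounds on some input with the
given profile.
\end{lemma}
\begin{proof}
Assume $J\ge2$. Before round $j\le J$, the adversary holds a set $A_j$ of $m_j$
elements with the following properties.
\begin{itemize}
\item The classes that are not $j$-small have been fixed, and they partition
$S\setminus A_j$ consistently with all answers.
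\item Every comparison involving an element of $A_j$ has returned ``unequal.''
\item The graph $G_j$ of comparisons within $A_j$ is empty if $j=1$, and has
maximum degree at most $16m_j/f_{j-1}$ otherwise.
\end{itemize}
For $j=1$, any choice will do. These properties have a useful consequence: if
$V\subseteq A_j$ and $|V|>m_j/2$, then any family of $j$-small classes of total
size $|V|$ can be placed on $V$ as independent sets of $G_j$. This is trivial for
$j=1$. For $j>1$, apply Theorem~\ref{thm:pack} to $G_j[V]$ and a disjoint union
of cliques; by~\eqref{eq:small}, $2\Delta_1\Delta_2\le m_j/2$.

Let $j<J$, so $m_j>8$. The maximum degree of $G_j$ is less than $m_j/4$,
since~\eqref{eq:small} gives $f_{j-1}>64$ when $j>1$. So $G_j$ has a nonadjacent
pair. The answers are consistent with $A_j$ consisting of singletons, and also
with the same partition after merging that pair. The algorithm therefore cannot
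stop before round $j$.

That round adds at most $\min\{p,cm_j\}=m_j^2/f_j$ edges to $G_j$. The enlarged
graph has average degree at most $(2+\frac14)m_j/f_j\le4m_j/f_j$. By averaging,
some $2m_{j+1}$ of its vertices induce a subgraph of average degree at most
$8m_{j+1}/f_j$. Let $A_{j+1}$ consist of the $m_{j+1}$ vertices of lowest degree
in this subgraph. Their degrees in it are at most $16m_{j+1}/f_j$, as required.

The set $A_j\setminus A_{j+1}$ has more than $m_j/2$ elements. On it, place the
classes that are $j$-small but not $(j+1)$-small, as independent sets of the
\emph{old} graph $G_j$. This respects all earlier answers. In round $j$, answer
``equal'' exactly for the pairs within a fixed class. The three properties now
hold for $j+1$.

After round $J-1$, place the $J$-small classes on $A_J$ as independent sets of
$G_J$. This completes a consistent input with the given profile.
\end{proof}

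\begin{theorem}\label{thm:detlb}
For every profile, every deterministic algorithm takes $\Omega(\tau(F_c))$
rounds on some input with that profile. In the CR version, this is
$\Omega(\tau(M^2/p))$.
\end{theorem}
\begin{proof}
Parts (b) and (d) of Lemma~\ref{lem:tau}, with~\eqref{eq:int}, give
\[
\tau(F_c)\le64\,\tau(F_c/64)\le64\,(J+W/p+k/c).
\]
Apply Lemma~\ref{lem:adv} and Theorem~\ref{thm:work}.
\end{proof}

\subsection{Randomized Algorithms}

We return to the random input $\sigma$. A member of a random class usually needs
$\Omega(k)$ comparisons, so if there are few rounds, its comparison count must
grow in large jumps. We show that the same jumps are then spent on members of
the large classes.

Apply Lemma~\ref{lem:tau}(d) afresh, to $T/p$ with $B=2$, obtaining
$z_1<\dots<z_J<k$. For $2\le j\le J$, let $h_j=\eps p/T(z_{j-1})$. Then
$h_j\le\eps z_j$, and each $h_j$ is more than twice the previous one. Let
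$t_j(u)$ be the first round by the end of which $u$ has been in more than $h_j$
comparisons, or $\infty$ if there is none.

For $2\le j<J$, say that $u$ \emph{skips} $j$ if $t_j(u)=t_{j+1}(u)<\infty$. Let
$v=u_{i'}$, with $i'$ uniform in $\{1,\dots,k\}$. Call $j$ \emph{fast} if $v$
skips $j$ with probability at least $0.9$, and \emph{slow} otherwise.

\begin{lemma}\label{lem:swap}
If $j$ is fast and $z_j\le q\le k$, then $D_q\ge qh_{j+1}/3$.
\end{lemma}
\begin{proof}
Let $u=u_i$, with $i$ uniform in $\{1,\dots,q\}$ and independent of $i'$. It
suffices to show that $\Pr[\deg(u)>h_{j+1}]\ge1/3$.

Let $\mathcal G$ be the event that neither $u$ nor $v$ has a partner from class
$i$ or class $i'$ in its first $\lfloor h_j\rfloor$ comparisons. By
Lemma~\ref{lem:early}, each of them meets its own class that soon with
probability at most $4\sqrt\eps$. Since $i'$ is independent of $u$ and the run,
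$u$ meets class $i'$ that soon with probability at most $h_j/k\le\eps$. Likewise,
$v$ meets class $i$ that soon with probability at most $h_j/q\le\eps$. Hence
$\Pr[\mathcal G]\ge0.99$.

Let $\phi$ send $(\sigma,u,v)$ to $(\sigma',v,u)$, where $\sigma'$ exchanges the
labels of $u$ and $v$, leaving $i$, $i'$, and the coins unchanged. If $i=i'$,
this is the identity. For given $i\ne i'$, it permutes the equally likely
triples with $\sigma(u)=i$ and $\sigma(v)=i'$. So $\phi$ preserves probability.

Suppose that $\mathcal G$ holds and $t=\min\{t_j(u),t_j(v)\}$ is finite. The
exchange can affect only a comparison of $u$ or $v$ with a member of class $i$
or $i'$, and there is none before round $t$. The runs on $\sigma$ and $\sigma'$
therefore choose the same comparisons up to \emph{and including} round $t$.

Let $\mathcal B$ be the event $t_j(u)<t_j(v)$. As $\phi$ reverses the roles of
the two elements, it maps $\mathcal B\cap\mathcal G$ into the complement of
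$\mathcal B$. Thus $\Pr[\mathcal B]-0.01\le1-\Pr[\mathcal B]$, and
$\Pr[\mathcal B]\le0.505$.

So with probability at least $0.495-0.01-0.1>1/3$, the event $\mathcal B$ fails,
$\mathcal G$ holds, and $v$ skips $j$. In that case $t=t_j(v)=t_{j+1}(v)$, and
$v$ has more than $h_{j+1}$ comparisons in the run on $\sigma'$ too. Hence $\phi$
maps this event into the event $\deg(u)>h_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:randlb}
On a random input with any given profile, every algorithm with error at most
$1/3$ takes $\Omega(\tau(T/p))$ rounds in expectation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:deg}, $\deg(v)>\eps k$ with probability at least $0.99$. When
this happens, $1\le t_2(v)\le\dots\le t_J(v)\le R$, so at most $R$ indices are
not skipped by $v$. For a slow $j$, the probability that it happens and $j$ is
not skipped is at least $0.09$. There are thus at most $\E R/0.09$ slow indices.

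Since the $h_j$ at least double, Lemma~\ref{lem:swap} gives
$D_q\ge\frac q6\sum h_{j+1}$, summed over the fast $j$ with $z_j\le q$. Since
$n_i=\sum_{q\ge i}w_q$, we also have $T(z)\le\sum_{q\ge z}qw_q$.
By~\eqref{eq:abel},
\[
2p\,\E R\ \ge\ \frac16\sum_{j\text{ fast}}h_{j+1}\sum_{q\ge z_j}qw_q
\ \ge\ \frac16\sum_{j\text{ fast}}h_{j+1}T(z_j)
\ =\ \sum_{j\text{ fast}}\frac{\eps p}6 .
\]
So there are $O(\E R)$ fast indices as well, and $J\le2+O(\E R)$. Finally,
$\tau(T/p)\le J+2W/p$, which is $O(\E R)$ by Theorem~\ref{thm:work}.
\end{proof}

\subsection{Bounds Based on the Number of Classes}

Maximizing over profiles gives the sharp form of the main theorem
of~\cite{DGJ} for every $p$. For known $k$, an upper bound of this form can also
be obtained from~\cite{BMS,RS}.

\begin{theorem}\label{thm:worst}
Let $\rho=2+p/(nk)$ and $L=\log_2\bigl(2+\frac{\log(n/k)}{\log\rho}\bigr)$. Over
inputs with $k$ classes, the deterministic complexity of the CR version is
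$\Theta(nk/p+\min\{k,L\})$ rounds, and the upper bound needs no knowledge
of~$k$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:det} and~\ref{thm:detlb}, we must maximize
$\tau=\tau(M^2/p)$. Lemma~\ref{lem:tau}(c) gives $\tau\le k+nk/p$. Part (d), with
$B=4$, gives $\tau\le J+4nk/p$. For its points, put $a_j=p/(kM(z_j))$. Then
$a_1\ge p/(nk)$, and $a_{j+1}\ge\max\{2a_j,a_j^2\}$ because $M(x)\le k/x$. For
$j<J$, we have $p/M(z_j)^2\le z_{j+1}<1$, so $a_j<\sqrt{\rho n/k}$. After
$O(1+nk/p)$ doublings, $a_j\ge\max\{2,p/(nk)\}\ge\sqrt\rho$, and only $O(L)$
squarings can follow. This proves the upper bound.

Classes of nearly equal size give $\tau\ge W/p=\Omega(nk/p)$. For the other
term, let $r$ be the largest positive integer with $r\le k/4$ and
$\rho^{10^r}\le n/k$. If there is none, then $\min\{k,L\}=O(1)$ and we are done.
Otherwise $r=\Omega(\min\{k,L\})$. For $1\le j\le r$, create
$\lceil k/2^{j+1}\rceil$ classes of size $\lfloor(n/k)\rho^{-10^j}\rfloor$. This
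makes at most $3k/4$ classes. Add singletons to reach $k-1$ classes, and put the
remaining elements, of which there are at least $n/k$, in one more.

Let $\theta_j=(k/n)\rho^{10^j}$. If $j\le r$ and $x<\theta_j$, then
$M(x)\ge n2^{-j-2}\rho^{-10^j}\ge n\rho^{-2\cdot10^j}$, so
\[
x+p/M(x)^2<\theta_j+(k/n)\rho^{1+4\cdot10^j}\le\theta_{j+1}.
\]
By induction, $x_{j-1}<\theta_j$ and $M(x_{j-1})>0$ for all $j\le r$. Hence
$\tau\ge r$.
\end{proof}

\section{Sorting Distributions}

Suppose now, as in~\cite{DGJ}, that the elements draw their classes
independently from a fixed distribution, with probabilities
$\mu_1\ge\mu_2\ge\cdots$. Given its profile, the partition is uniformly random.
By Theorems~\ref{thm:rand} and~\ref{thm:randlb}, the optimal expected number of
CR rounds is therefore $\Theta(\E\,\tau(T/p))$, whether or not the distribution
is known. In the next theorem, constants may depend on the distribution.

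\begin{theorem}\label{thm:dist}
With $n$ processors, the optimal expected number of CR rounds is
$\Theta(\log^*n)$ for a geometric or Poisson distribution. For the zeta
distribution, $\mu_i=i^{-s}/\zeta(s)$, it is as shown below. The last column
gives a total number of comparisons that suffices with probability
$1-O(n^{-2})$.
\begin{center}
\begin{tabular}{lll}
 & Rounds & Comparisons\\ \hline
$s>2$ & $\Theta(\log\log n)$ & $O(n)$\\
$s=2$ & $\Theta(\log n)$ & $O(n\log n)$\\
$1<s<2$ & $\Theta(n^{2/s-1})$ & $O(n^{2/s})$
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Let $C$ be a large constant. By Chernoff bounds, two things hold with
probability $1-O(n^{-2})$. For every $j\le n$, only
$O(n\sum_{i>j}\mu_i+\log n)$ elements fall outside the $j$ likeliest classes.
Also, every class with $n\mu_i\ge C\log n$ receives at least $n\mu_i/2$
elements. Then
\[
T(j)=O\Bigl(n\sum_{i>j}\mu_i+\log n\Bigr),\qquad
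T(j)\ge\frac{(j+1)n\mu_{2j+1}}2\ \text{ if } n\mu_{2j+1}\ge C\log n.
\]
The failure event is negligible, as $\tau(T/n)\le n$ always. The step from $x$
has length $n/T(x)\ge1$. Once $T(x)\le\sqrt n$, this step is the last, since
$k\le x+T(x)$. We now bound the earlier steps.
\begin{itemize}
\item Geometric and Poisson: Here $\mu_i\ge2^{-O(i^2)}$, and the tail
$\sum_{i>j}\mu_i$ decays at least exponentially. A step has length at least
exponential in $x$ while $T(x)>\sqrt n$, and at most $2^{O(1+x^2)}$ while
$x\le(\log n)^{1/3}$. So there are $\Theta(\log^*n)$ steps.
\item Zeta with $s\ge2$: A step has length $\Omega((1+x)^{s-1})$ while
$T(x)>\sqrt n$, and $O((1+x)^{s-1})$ while $x\le n^{1/(2s)}$. So there are
$\Theta(\log\log n)$ steps for $s>2$, and $\Theta(\log n)$ for $s=2$.
\end{itemize}

For any zeta distribution, taking $j=\lceil n^{1/s}\rceil$ gives
$k\le j+T(j)=O(n^{1/s})$. Hence
\[
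W\le2\sum_{j=0}^{k-1}T(j)=O\Bigl(n\sum_{j=1}^kj^{1-s}+k\log n\Bigr),
\]
and the ER algorithm of Theorem~\ref{thm:det} achieves the last column.

It remains to count rounds for $s<2$. Lemma~\ref{lem:tau}(d), with $B=2$, gives
$\tau(T/n)=O(W/n+\log n)=O(n^{2/s-1})$. Conversely, each of the
$\lfloor n^{1/s}\rfloor$ likeliest classes is nonempty with probability
$\Omega(1)$. So
$\E\,\tau(T/n)\ge\E W/(2n)\ge(\E k)^2/(2n)=\Omega(n^{2/s-1})$.
\end{proof}

The last column addresses the two questions about zeta distributions
in~\cite{DGJ}. It is subquadratic for every $s>1$, and it holds with high
probability, though with a polynomial rather than an exponential tail.

\section{Conclusion}

The parallel complexity of equivalence class sorting is determined, up to a
constant factor, by a one-line recurrence on the class sizes, and it can be
attained without knowing those sizes. Three questions remain.
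\begin{itemize}
\item Our deterministic bounds hold for every read limit $c$. What is the
randomized complexity for $c$ between the ER and CR extremes?
\item The graphs of Lemma~\ref{lem:exp} come from a probabilistic argument, and
finding them is free in Valiant's model. Can similar bounds be achieved when all
computation is charged?
\item We have not optimized constants. How close to $1$ can the ratio be between
a single algorithm and the best algorithm for each profile?
\end{itemize}

\end{document}
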